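\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Representations in quasi-periodic media]
{Integral representations of solutions of quasi-periodic
Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below the spectrum of a periodic Schr\"odinger operator, positive
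solutions are integrals of positive Bloch solutions over the imaginary
Fermi surface, and distributions on this surface correspond to an
explicit growth class of solutions. We prove these theorems for smooth
quasi-periodic potentials in any dimension $n\ge2$. For almost every
choice of frequencies they hold for every potential, however large, at
all sufficiently negative energies. For small Diophantine perturbations
of a periodic potential they hold at all energies below the spectrum.
We also obtain sharp two-sided bounds for the Green function and show
that the Martin boundary is a sphere.
\end{abstract}

\subjclass[2020]{35C15, 35J10, 35B15, 31C35}
\keywords{Quasi-periodic operator, Fermi surface, integral
representation, positive solution, Martin boundary, small divisors}
\maketitle

\section{Introduction}

The positive solutions of $-\Delta u=Eu$ in $\RR^n$, $E<0$, are the
integrals of the exponentials $\ee^{\xi\cdot x}$ against positive
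measures on the sphere $|\xi|^2=-E$. Replacing measures by more general
functionals, one obtains classes of solutions described by their growth
at infinity, see \cite{Ag2}.

This picture persists for the equation
\begin{equation}\label{eq}
Hu:=-\Delta u+V(x)u=Eu\quad\text{in }\RR^n
\end{equation}
with periodic $V$ and $E$ below the spectrum, and for more general
periodic operators of second order. The exponentials become positive
Bloch solutions $u_\xi(x)=\ee^{\xi\cdot x}p_\xi(x)$. The sphere becomes
a convex surface $\Xi$, the imaginary Fermi surface. S.~Agmon \cite{Ag1}
and V.~Lin and Y.~Pinchover \cite{LP} showed that every positive
solution has the form
\begin{equation}\label{rep}
u(x)=\av{\mu(\xi),u_\xi(x)}
\end{equation}
with a positive measure $\mu$ on $\Xi$. The Green function and the
Martin boundary were described by M.~Murata and T.~Tsuchida \cite{MT}.
P.~Kuchment and Y.~Pinchover \cite{KP} found the solutions that
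correspond to hyperfunctions $\mu$. Finally, P.~Kuchment \cite{Ku}
proved that distributions correspond to the solutions that satisfy, for
some $N$,
\begin{equation}\label{growth}
|u(x)|\le C(1+|x|)^N\ee^{h(x)},\qquad h(x):=\max_{\xi\in\Xi}\xi\cdot x.
\end{equation}
All these proofs use the lattice of periods. Those in \cite{KP,Ku} use
the Floquet transform, analytic Fredholm theory and several complex
variables.

In this paper we show that the representation by measures and by
distributions holds for \emph{quasi-periodic} potentials
$V(x)=\sum_{m\in\ZZ^\nu}V_m\ee^{\ii\omega_m\cdot x}$. Here the equation
for $p_\xi$ lives on a torus whose dimension may exceed $n$. It is then
not elliptic and has small divisors, so even the existence of $\Xi$ is
in question. The closest earlier result known to us is due to
S.~Kozlov \cite{Ko2}, who constructed a quasi-periodic ground state
(the case $\xi=0$) for small potentials. For large potentials the
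low-lying spectrum can be pure point \cite{FSW}. At high energies,
Yu.~Karpeshina, L.~Parnovski and R.~Shterenberg \cite{KPS} construct,
for generic frequencies, quasi-periodic waves for a large set of real
momenta, obtained by removing resonances. For (\ref{rep}) one cannot
remove anything, since every point of $\Xi$ is needed.

Assume that $V$ is smooth and the frequencies are Diophantine. We
construct a smooth, strictly convex surface $\Xi$, without gaps, in
the following two cases (Theorem \ref{T:surface}).
\begin{enumerate}
\item[(a)] The mean of $V$ along each direction in $\RR^n$ is periodic,
and $E$ is sufficiently negative. The size of $V$ is arbitrary. For
almost all frequencies this covers \emph{every} potential. It also
covers the standard pentagonal quasicrystal potential at any coupling.
\item[(b)] $V$ is a small perturbation of a periodic potential, and $E$
is any energy below the spectrum.
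\end{enumerate}
Our main result, Theorem \ref{T:main}, applies whenever such a surface
exists. It says that (\ref{rep}) is a bijection between distributions
on $\Xi$ and solutions satisfying (\ref{growth}), and between positive
measures and positive solutions. It also gives the size of the Green
function and the Martin boundary. We obtain no analog of the
hyperfunction theorem of \cite{KP}, since our $\Xi$ is only known to be
$C^\infty$. In case (a) we make no claim about energies close to the
spectrum.

The construction of $\Xi$ uses Kozlov's energy method \cite{Ko1} inside
a Newton iteration, as in J.~Moser's work \cite{Mo}. The new point is
that the estimates can be made \emph{uniform in $\xi\in\RR^n$}. This
lets us start the iteration at $\xi=\infty$, where the potential is
averaged along the direction of $\xi$. (For elliptic problems this
effect of a large drift is known, see \cite{BHN}.) The representation
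is deduced from an exact sequence, following the plan of \cite{Ku}.
Its exactness is proved here by real variable arguments. One of them is
a compactness argument in the spirit of M.~Avellaneda and F.-H.~Lin
\cite{AL}, carried out in parabolic scaling. The barriers for the Green
function are perturbed test functions in the sense of \cite{Ev}.

Section \ref{S:prelim} contains the notation and the small divisor
estimates. The surface $\Xi$ is constructed in Section \ref{S:surface},
and the representation theorem is proved in Section \ref{S:rep}.

\section{Notation and auxiliary results}\label{S:prelim}

Throughout, $n\ge2$ and functions are real valued. Complex solutions
are treated by separating real and imaginary parts. We fix a linear map
$\Omega:\RR^n\to\RR^\nu$, put $\omega_m=\Omega^Tm$, and assume that for
some $c>0$ and some positive integer $\sigma$
\begin{equation}\label{dio}
|\omega_m|\ge c|m|^{-\sigma},\qquad m\in\ZZ^\nu\setminus\{0\}.
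\end{equation}
A \emph{quasi-periodic function} is a function $f(\Omega x)$ with
$f\in C^\infty(\TT^\nu)$, $\TT^\nu=(\RR/2\pi\ZZ)^\nu$. We identify it
with $f$. Thus $\nabla$ and $\Delta$, which always refer to $x$, act on
the torus, with the symbols $\ii\omega_m$ and $-|\omega_m|^2$. We write
$\av f$ for the mean of $f$ over $\TT^\nu$, and $|f|_s$ and $\|f\|_s$
for its norms in $C^s(\TT^\nu)$ and $H^s(\TT^\nu)$, $s=0,1,\dots$.
When a vector $\xi\in\RR^n$ is given, we put
$$[f]_s=|f|_s+|\xi\cdot\nabla f|_s.$$
All constants may depend on $\Omega$. The relation $A\asymp B$ means
that $A/B$ lies between two positive constants.

Let $V$ be quasi-periodic. The function $\ee^{\xi\cdot x+\vp}$ solves
$Hu=\Lambda u$ if and only if
\begin{equation}\label{ric}
\Delta\vp+|\xi+\nabla\vp|^2=V-\Lambda.
\end{equation}

\begin{definition}
A vector $\xi\in\RR^n$ is \emph{regular} if (\ref{ric}) has a
quasi-periodic solution $\vp$, with some constant $\Lambda$, both for
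$\xi$ and for $-\xi$.
\end{definition}

We begin with the linearized equation.

\begin{lemma}\label{L:linear}
Let $L=\Delta+(2\xi+b)\cdot\nabla$ with a quasi-periodic vector field
$b$. Suppose that $L^*\rho=0$ for a function $\rho$ that is smooth and
positive on $\TT^\nu$, with $\av\rho=1$. Then for every quasi-periodic
$g$ with $\av{\rho g}=0$ the equation $Lf=g$ has a unique
quasi-periodic solution with $\av f=0$. There is $r=r(\nu,\sigma)$ such
that if $|b|_r+|\rho|_r+|1/\rho|_0\le M$, then
\begin{equation}\label{tame}
[f]_s\le C_{s,M}\big(|g|_{s+r}+(|b|_{s+r}+|\rho|_{s+r})|g|_r\big).
\end{equation}
The constants $C_{s,M}$ do not depend on $\xi$.
\end{lemma}

\begin{proof}
We treat $\xi\cdot\nabla$ as one more derivative. Put
$$D=(\nabla,\ \xi\cdot\nabla),\qquad J=(\rho b-\nabla\rho,\ 2\rho).$$
The condition $L^*\rho=0$ reads $D\cdot J=0$. The symbol of $D$ has
length at least $|\omega_m|$. By (\ref{dio}), the skew-symmetric matrix
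$T_{ik}=(D\cdot D)^{-1}(D_iJ_k-D_kJ_i)$ therefore satisfies
$\|T\|_s\le C\|J\|_{s+\sigma}$, uniformly in $\xi$. Since
$\sum_iD_iT_{ik}=J_k-\av{J_k}$, we have
\begin{equation}\label{div}
\rho Lf=D\cdot(ADf)+\av J\cdot Df,\qquad
A=\operatorname{diag}(\rho,\dots,\rho,0)+T.
\end{equation}

Let $Lf=g$. Apply to (\ref{div}) a derivative $\partial^\alpha$ on the
torus, $|\alpha|\le s$, and pair with $\partial^\alpha f$. The constant
drift $\av J$ drops out, and so does $T$ in the leading term. By the
Leibniz rule and interpolation,
$\|[\partial^\alpha,A]v\|_0\le C_s(|A|_1\|v\|_{s-1}+|A|_s\|v\|_0)$.
By (\ref{dio}), the pairing of $\partial^\alpha(\rho g)$ with
$\partial^\alpha f$ is at most
$C\|\rho g\|_{s+\sigma}\|\nabla f\|_s$. For $r$ large enough we get
\begin{equation}\label{energy}
\|\nabla f\|_s^2\le C_{s,M}\|Df\|_s
\big(\|Df\|_{s-1}+|A|_s\|Df\|_0+\|\rho g\|_{s+\sigma}\big),
\end{equation}
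where the first two terms in the bracket are absent for $s=0$.

The same inequality holds for the Galerkin approximations of
$\rho Lf=\rho g$ by trigonometric polynomials of mean zero. As
$|Df|\le(1+|\xi|)|\nabla f|$, these approximations exist and are
bounded in every $H^s$. This proves existence. Uniqueness follows from
the case $s=0$.

To remove the dependence on $\xi$, note that the symbol of
$\Delta+2\xi\cdot\nabla$ has imaginary part $2\xi\cdot\omega_m$. Hence
$$2\|\xi\cdot\nabla f\|_s\le\|g-b\cdot\nabla f\|_s
\le\|g\|_s+C_s(|b|_0\|\nabla f\|_s+|b|_s\|\nabla f\|_0).$$
Together with (\ref{energy}) this gives
$\|Df\|_0\le C_M\|g\|_\sigma$ and, for $s\ge1$,
$$\|Df\|_s\le C_{s,M}\big(\|Df\|_{s-1}+(|A|_s+|b|_s)\|Df\|_0
+\|\rho g\|_{s+\sigma}+\|g\|_s\big).$$
Now (\ref{tame}) follows by induction on $s$, the inequality
$\|f\|_s\le C\|\nabla f\|_{s+\sigma}$ and the Sobolev embedding.
\end{proof}

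Denote by $\cR_\xi\vp$ the function
$\Delta\vp+2\xi\cdot\nabla\vp+|\nabla\vp|^2-V$ with its mean
subtracted. Equation (\ref{ric}) holds for some $\Lambda$ exactly when
$\cR_\xi\vp=0$.

\begin{lemma}\label{L:newton}
There is an integer $q$ with the following property. For every sequence
$(M_s)$ there is $\ve_0>0$, independent of $\xi$, such that if
$$|V|_s+[\vp_\pm]_s\le M_s\ \text{ for all }s,\qquad
|\cR_{\pm\xi}\vp_\pm|_q\le\ve_0$$
for some quasi-periodic $\vp_\pm$, then $\xi$ is regular. Moreover,
(\ref{ric}) has solutions for $\pm\xi$ whose $C^s$ norms are bounded in
terms of $s$ and the sequence $(M_s)$ only.
\end{lemma}

\begin{proof}
Symbols without the subscript $\pm$ denote pairs, with the maximum of
the two norms. Put $\cR_\pm=\cR_{\pm\xi}\vp_\pm$ and
$$L_\pm=\Delta+2(\pm\xi+\nabla\vp_\pm)\cdot\nabla,\qquad
\rho=\ee^{\vp_++\vp_-}/\av{\ee^{\vp_++\vp_-}}.$$
A direct computation gives
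\begin{equation}\label{adj}
\pm L_\pm^*\rho=\nabla\cdot\big(\rho(\nabla\vp_--\nabla\vp_+-2\xi)\big)
=\rho(\cR_--\cR_++\mathrm{const})=:k.
\end{equation}
Since $\av k=0$, the constant is $\av{\rho(\cR_+-\cR_-)}$. Let
$\beta=\rho^{-1}\nabla\Delta^{-1}k$. Then
$(L_\pm\pm\beta\cdot\nabla)^*\rho=0$, so by Lemma \ref{L:linear} we can
solve
$$(L_\pm\pm\beta\cdot\nabla)f_\pm=\av{\rho\cR_\pm}-\cR_\pm.$$
Let $\Pi_N$ be a smooth even Fourier cutoff at $|m|\sim N$, and put
$\tilde\vp=\vp+\Pi_Nf$. Up to additive constants, the new errors are
\begin{equation}\label{newerr}
\tilde\cR_\pm=\mp\beta\cdot\nabla f_\pm-L_\pm(1-\Pi_N)f_\pm
+|\nabla\Pi_Nf_\pm|^2.
\end{equation}

Write $Y_s=1+[\vp]_s$. By (\ref{dio}), (\ref{tame}) and the usual
estimates for products and compositions, there are integers $q$ and
$p\ge q+2$, depending only on $\nu$ and $\sigma$, such that with
$\ve=|\cR|_q$
$$[f]_0+|\beta|_0\le C\ve,\qquad [f]_s+|\beta|_s\le C_sY_{s+p},$$
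as long as $[\vp]_p\le M_p+1$. Let $s\ge2p$ and
$\delta=N^{2p-s}Y_s$. Since $\Pi_N$ commutes with $\xi\cdot\nabla$,
$$[(1-\Pi_N)f]_p\le C_s\delta,\qquad
[f]_p+|\beta|_p\le CN^p\ve+C_s\delta.$$
Using (\ref{newerr}) we obtain
\begin{equation}\label{step}
\tilde\ve\le CN^{2p}\ve^2+C_s(\delta+\delta^2),\quad
\tilde Y_s\le C_sN^pY_s,\quad [\tilde\vp-\vp]_s\le C_sN^s\ve.
\end{equation}
The last inequality holds for all $s\ge0$.

Iterate with $N_{j+1}=N_j^{3/2}$, $N_0\ge2$, and let $\ve^{(j)}$ be the
error after $j$ steps. Since $N_0\cdots N_{j-1}\le N_j^2$, the second
inequality in (\ref{step}) gives $Y_s\le C_sN_j^{3p}$ at step $j$.
Hence, for every $K$,
\begin{equation}\label{rec}
\ve^{(j+1)}\le CN_j^{2p}(\ve^{(j)})^2+C_KN_j^{-K},
\end{equation}
with constants independent of $N_0$. Take $K=10p$, $N_0$ large and
$\ve_0=N_0^{-6p}$. By induction $\ve^{(j)}\le N_j^{-6p}$, and the total
change of $[\vp]_p$ is at most $C\sum N_j^{-5p}\le1$. So the iteration
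never stops.

Finally, if $\ve^{(j)}=O(N_j^{-K})$ with $K\ge6p$, then (\ref{rec})
gives the same with $K$ replaced by $\frac43(K-p)\ge\frac{10}9K$. Thus
$\ve^{(j)}=O(N_j^{-K})$ for every $K$. By (\ref{step}) the iterates
converge in every $C^s$, with the required bounds.
\end{proof}

\begin{lemma}\label{L:smooth}
The set of regular vectors is open. For regular $\xi$, the constant
$\Lambda=\Lambda(\xi)$ and the solution $\vp=\vp_\xi$ of (\ref{ric})
with mean zero are unique and depend smoothly on $\xi$. The function
$\Lambda$ is even and has a negative definite Hessian. If
$$B_\xi=2(\xi+\nabla\vp_\xi),\quad L_\xi=\Delta+B_\xi\cdot\nabla,\quad
\rho_\xi=\ee^{\vp_\xi+\vp_{-\xi}}/\av{\ee^{\vp_\xi+\vp_{-\xi}}},$$
then $L_\xi^*\rho_\xi=0$, and the gradient of $\Lambda$ is
\begin{equation}\label{grad}
\Lambda'(\xi)=-\av{\rho_\xi B_\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Fix solutions for $\pm\xi$. By Lemma \ref{L:newton}, all vectors
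$\xi+\eta$ with small $\eta$ are regular and have solutions that are
uniformly bounded in $C^\infty(\TT^\nu)$. For exact solutions the
function $k$ in (\ref{adj}) equals
$\rho_\xi(\Lambda(\xi)-\Lambda(-\xi))$. It has mean zero, so
$\Lambda(\xi)=\Lambda(-\xi)$ and $L^*_\xi\rho_\xi=0$.

Let $(\tilde\vp,\tilde\Lambda)$ solve (\ref{ric}) for $\xi+\eta$, with
$\av{\tilde\vp}=0$. Then $w=\ee^{\tilde\vp-\vp_\xi}$ satisfies
$$L_\xi w+2\eta\cdot\nabla w+(|\eta|^2+\eta\cdot B_\xi)w
=(\Lambda(\xi)-\tilde\Lambda)w.$$
Averaging against $\rho_\xi$ gives
$\tilde\Lambda-\Lambda(\xi)=O(|\eta|)$. Lemma \ref{L:linear} then gives
$\tilde\vp-\vp_\xi=O(|\eta|)$ in every $C^s$. For $\eta=0$ this is
uniqueness. Subtracting the two equations (\ref{ric}), we now find
$$L_\xi(\tilde\vp-\vp_\xi)+\eta\cdot B_\xi
=\Lambda(\xi)-\tilde\Lambda+O(|\eta|^2).$$
So $\Lambda$ and $\vp_\xi$ are differentiable. Denote their derivatives
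in $\xi_i$ by $\Lambda_i$ and $\chi_i$. They satisfy
\begin{equation}\label{first}
L_\xi\chi_i=-\Lambda_i-B_{\xi,i},
\end{equation}
which implies (\ref{grad}).

If the data in Lemma \ref{L:linear} are $C^l$ in a parameter, so is the
solution: apply (\ref{tame}) to difference quotients. By
(\ref{first}) and induction, $\vp_\xi$ is smooth in $\xi$. Let $e_i$ be
the coordinate vectors. Differentiating (\ref{first}) in $\xi_k$, we get
\begin{equation}\label{second}
L_\xi\chi_{ik}=-\Lambda_{ik}-2(e_i+\nabla\chi_i)\cdot(e_k+\nabla\chi_k).
\end{equation}
Hence
$\sum\Lambda_{ik}\eta_i\eta_k=
-2\av{\rho_\xi|\eta+\sum\eta_i\nabla\chi_i|^2}$. This is negative for
$\eta\ne0$, because gradients have mean zero.
\end{proof}

For regular $\xi$ we call $u_\xi(x)=\ee^{\xi\cdot x+\vp_\xi(x)}$ the
\emph{positive Bloch solution} with exponent $\xi$.

\section{The imaginary Fermi surface}\label{S:surface}

\begin{definition}
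An energy $E$ is \emph{regular} if there is a smooth closed convex
hypersurface $\Xi=-\Xi\subset\RR^n$ of positive curvature such that
every $\xi\in\Xi$ is regular, $\Lambda(\xi)=E$, and $-\Lambda'(\xi)$ is
a nonzero outward normal to $\Xi$.

A potential is \emph{tame} if all $\xi\in\RR^n$ are regular and the
family $\{\vp_\xi\}$ is bounded in $C^\infty(\TT^\nu)$.
\end{definition}

We call $V$ \emph{periodic} if its frequencies
$\{\omega_m:V_m\ne0\}$ generate a discrete subgroup of $\RR^n$. The
\emph{mean of $V$ along a unit vector $e$} is
$$V^e(x)=\lim_{T\to\infty}\frac1T\int_0^TV(x+te)\dd t
=\sum_{\omega_m\cdot e=0}V_m\ee^{\ii\omega_m\cdot x}.$$

\begin{theorem}\label{T:surface}
Assume (\ref{dio}).
\begin{enumerate}
\item Periodic potentials are tame. If $V_0$ is tame and $F$ is
quasi-periodic, then $V_0+tF$ is tame for all small $t$. For a tame
potential, every $E$ below the spectrum of $H$ is regular.
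\item The means $V^e$ are tame for all $e$ if and only if there is
$R_0$ such that all $\xi$ with $|\xi|\ge R_0$ are regular and
$\{\vp_\xi:|\xi|\ge R_0\}$ is bounded in $C^\infty(\TT^\nu)$. In this
case all sufficiently negative $E$ are regular.
\end{enumerate}
\end{theorem}

\begin{proof}
If a family of solutions $\vp_\xi$ is bounded in $C^\infty$, then so is
$\xi\cdot\nabla\vp_\xi$, by the equation $\cR_\xi\vp_\xi=0$. Therefore
the solutions for a tame $V_0$ can be used in Lemma \ref{L:newton} for
$V_0+tF$, simultaneously for all $\xi$. This proves the statement about
perturbations.

Next we prove the following claim. \emph{If $V^e$ is tame, then all
$\xi$ with $|\xi|$ large and $\xi/|\xi|$ close to $e$ are regular for
$V$, and the corresponding $\vp_\xi$ are bounded in $C^\infty$.}

Let $\psi_{\pm\xi}$ be the solutions for $V^e$, and let $W$ be a
symmetric partial sum of the Fourier series of $V-V^e$. None of the
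finitely many frequencies of $W$ is orthogonal to $e$. So for these
frequencies $|\xi\cdot\omega_m|\to\infty$ as $|\xi|\to\infty$,
$\xi/|\xi|\to e$. Put
$$\vp_\pm=\psi_{\pm\xi}\pm(2\xi\cdot\nabla)^{-1}W.$$
Once all these $|\xi\cdot\omega_m|$ exceed $1$, we have
$|V|_s+[\vp_\pm]_s\le M_s$ with a sequence $(M_s)$ that depends neither
on $\xi$ nor on the choice of the partial sum. Let $\ve_0$ correspond to
this sequence, and choose $W$ with $|V-V^e-W|_q<\ve_0/2$. Since
$(2\xi\cdot\nabla)^{-1}W\to0$ in $C^\infty$, we have
$$\cR_{\pm\xi}\vp_\pm\longrightarrow W+V^e-V\quad\text{in }C^q.$$
Lemma \ref{L:newton} proves the claim. By compactness of the sphere, it
gives the ``only if'' part of (2).

For the converse, fix $e$ and $\eta$ and let $\xi=\eta+te$. Along a
sequence $t\to\infty$, the functions $\vp_\xi$ converge in $C^\infty$
to some $\psi$. As $te\cdot\nabla\vp_\xi$ is bounded,
$e\cdot\nabla\psi=0$. Take the mean of $\cR_\xi\vp_\xi=0$ along $e$,
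which removes the term containing $t$, and pass to the limit. We see
that $\psi$ solves (\ref{ric}) for $V^e$ and $\eta$. The bounds on
$\psi$ do not depend on $\eta$, so $V^e$ is tame.

Let $V$ be periodic and let $X$ be the linear span of its frequencies.
The operator $-\Delta-2\xi\cdot\nabla+V$ is elliptic on a compact
quotient of $X$. By the Krein--Rutman theorem it has a positive
eigenfunction there. Thus all $\xi$ are regular, and $\vp_\xi$ depends
only on the projection of $\xi$ to $X$. We prove boundedness by
induction on $\dim X$, the case $X=\{0\}$ being trivial. For $e\in X$
the potential $V^e$ is periodic with a smaller span, hence tame. The
claim bounds $\vp_\xi$ for large $\xi\in X$, and Lemma \ref{L:smooth}
does so on compact sets.

It remains to find $\Xi$. Suppose that $\vp_\xi$ is bounded for
$|\xi|\ge R_0$. By (\ref{ric}) and (\ref{grad}),
$$\Lambda(\xi)=\av V-|\xi|^2-\av{|\nabla\vp_\xi|^2}=-|\xi|^2+O(1),
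\qquad\Lambda'(\xi)=-2\xi+O(1).$$
After increasing $R_0$ we have $\xi\cdot\Lambda'(\xi)<0$ for
$|\xi|>R_0$. For $E<\min_{|\xi|=R_0}\Lambda$, the set
$\Xi=\{|\xi|>R_0:\Lambda(\xi)=E\}$ is then a smooth symmetric
hypersurface that meets each ray from the origin once. Its second
fundamental form is definite by Lemma \ref{L:smooth}, so it is convex,
and $E$ is regular. If $V$ is tame, then $\Lambda$ is even and strictly
concave on $\RR^n$, and we may take $R_0=0$. In this case $\Lambda(0)$
is the bottom of the spectrum, since the solution $u_0$ is positive and
bounded.
\end{proof}

\begin{corollary}\label{C:ae}
For almost every $\Omega$ and every quasi-periodic $V$, all
sufficiently negative energies are regular.
\end{corollary}

\begin{proof}
Almost every $\Omega$ satisfies (\ref{dio}). Also, for almost every
$\Omega$, any $k\le n$ linearly independent integer vectors $m$ have
linearly independent frequencies $\omega_m$. Then for every $e$ the
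group $\{m:\omega_m\cdot e=0\}$ has rank less than $n$ and its image in
$\RR^n$ is discrete. So every $V^e$ is periodic.
\end{proof}

\begin{remark}
Let $n=2$, let $k_1,\dots,k_5$ be the fifth roots of unity, and let
$V(x)=K\sum_j\cos(k_j\cdot x)$ with any $K\in\RR$. The frequency module
is the ring of integers of the fifth cyclotomic field. It satisfies
(\ref{dio}) because the norm of a nonzero algebraic integer is a
nonzero integer. Each $V^e$ contains at most one cosine, so Theorem
\ref{T:surface} applies.
\end{remark}

\section{Representation of solutions by distributions and measures}
\label{S:rep}

We can now state the main result. The function $h$ was defined in
(\ref{growth}). It is even, subadditive and smooth away from the
origin, and $\nabla h(x)$ is the point of $\Xi$ with outward normal
$x/|x|$.

\begin{theorem}\label{T:main}
Let $V$ be quasi-periodic, let (\ref{dio}) hold, and let $E$ be a
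regular energy, for instance one provided by Theorem \ref{T:surface} or
Corollary \ref{C:ae}.
\begin{enumerate}
\item Formula (\ref{rep}) is a bijection between the distributions
$\mu$ on $\Xi$ and the solutions of (\ref{eq}) that satisfy
(\ref{growth}) for some $C$ and $N$.
\item Every nonnegative solution of (\ref{eq}) is of the form
(\ref{rep}) with a unique nonnegative measure $\mu$.
\item The energy $E$ lies below the spectrum, and the kernel $G$ of
$(H-E)^{-1}$ satisfies
\begin{equation}\label{green}
G(x,y)\asymp|x-y|^{-(n-1)/2}\ee^{-h(x-y)},\qquad|x-y|\ge1.
\end{equation}
If $y\to\infty$ and $\nabla h(y)\to\xi$, then
$G(x,y)/G(0,y)\to u_\xi(x)/u_\xi(0)$ locally uniformly. The Martin
boundary is thus $\Xi$, and all its points are minimal.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} Put $P=H-E$. We first estimate $G$ (Lemma
\ref{L:green}). We then study the transform
$$\hat f(\xi)=\int_{\RR^n}f(x)u_\xi(x)\dd x,\qquad\xi\in\Xi,$$
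on the Banach spaces $W_N$, $N>n$, of continuous functions with finite
norm $\sup(1+|x|)^N\ee^{h(x)}|f(x)|$. Lemmas \ref{L:onto} and
\ref{L:kernel} describe its range and its kernel. Together they replace
the exact sequence of \cite{Ku}, and the theorem follows by duality.

We fix some notation first. Given $\xi\in\Xi$ with outward unit normal
$e$, write $x=te+x'$ with $x'\perp e$. Since the curvature of $\Xi$ is
positive,
\begin{equation}\label{gap}
h(x)-\xi\cdot x\asymp|x|\,|\nabla h(x)-\xi|^2
\asymp|x|\,\Big|\frac x{|x|}-e\Big|^2\ge\frac{|x'|^2}{|x|}.
\end{equation}
Near $\xi$ we parametrize $\Xi$ by
$\xi(\eta)=\xi+\eta-\kappa(\eta)e$, $\eta\perp e$, where $\kappa$
vanishes at $0$ to second order. Then
\begin{equation}\label{ratio}
u_{\xi(\eta)}/u_\xi=
\exp\big(\eta\cdot x'-t\kappa(\eta)+\vp_{\xi(\eta)}-\vp_\xi\big).
\end{equation}
The functions
$v_\alpha=\partial_\eta^\alpha u_{\xi(\eta)}|_{\eta=0}$ solve
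(\ref{eq}). Each factor $t$ in $v_\alpha$ uses at least two
derivatives. Hence, by (\ref{gap}),
\begin{equation}\label{valpha}
|v_\alpha|\le C_\alpha(1+|x'|+|t|^{1/2})^{|\alpha|}\ee^{\xi\cdot x}
\le C'_\alpha(1+|x|)^{|\alpha|/2}\ee^{(h(x)+\xi\cdot x)/2}.
\end{equation}
These bounds are uniform in $\xi$, and so
\begin{equation}\label{Ck}
\|\xi\mapsto u_\xi(x)\|_{C^k(\Xi)}\le C_k(1+|x|)^{k/2}\ee^{h(x)}.
\end{equation}
In particular, a distribution of order $k$ defines by (\ref{rep}) a
solution satisfying (\ref{growth}) with $N=k/2$. Also, for $f\in W_N$
the integral defining $\hat f$ converges in $C^k(\Xi)$ whenever
$k/2<N-n$.

\begin{lemma}\label{L:green}
The energy $E$ lies below the spectrum, and (\ref{green}) holds. Every
positive solution satisfies (\ref{growth}) with $N=(n-1)/2$.
\end{lemma}

\begin{proof}
Vectors $\xi$ slightly inside $\Xi$ are regular and have
$\Lambda(\xi)>E$. The existence of the positive solution $u_\xi$
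implies $H\ge\Lambda(\xi)>E$. Thus $G$ exists. By local elliptic
estimates it is bounded on $|x-y|\ge1$ and uniformly locally
integrable. It is bounded below by the kernel of
$(-\Delta+\sup V-E)^{-1}$.

We use the following comparison principle. If $Pv\le0$ outside a ball,
$v$ is bounded above, and $v\le0$ on the boundary of the ball, then
$v\le0$. Indeed, the positive solution $U=\int_\Xi u_\xi\dd\xi$ tends
to infinity as $|x|\to\infty$, and the maximum principle applies to
$v/U$.

Fix $y$ and put $r=|x-y|$, $\theta=(x-y)/r$, and
$$S=-h(x-y)-\tfrac{n-1}2\log r\pm r^{-1/2}.$$
For large $r$ the vector $\nabla S$ is close to $\Xi$ and hence
regular. Let $S_{ik}=O(r^{-1})$ be the second derivatives of $S$.
Summing over repeated indices, define
$$\Phi=S+\vp_\xi+\tfrac12S_{ik}(\chi_i\chi_k+\chi_{ik}),
\qquad\text{where }\xi=\nabla S(x).$$
By the chain rule and (\ref{ric}),
\begin{multline*}
\ee^{-\Phi}P\ee^\Phi=\Lambda(\xi)-E\\
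-S_{ik}\big(\delta_{ik}+2\nabla_i\chi_k+B_{\xi,i}\chi_k
+\tfrac12L_\xi(\chi_i\chi_k+\chi_{ik})\big)+O(r^{-2}),
\end{multline*}
where $\nabla_i$ and $L_\xi$ act with $\xi$ frozen. By (\ref{first})
and (\ref{second}) the right side equals
$$\Lambda(\xi)-E+\tfrac12S_{ik}\Lambda_{ik}+S_{ik}\Lambda_i\chi_k
+O(r^{-2}).$$

The point $\xi_0=-\nabla h(x-y)\in\Xi$ has outward normal $-\theta$.
Therefore $\Lambda'(\xi_0)=\gamma(\theta)\theta$ with a smooth
$\gamma>0$. Differentiating $\Lambda(\xi_0)=E$ in $x$ gives
$S_{ik}\Lambda_i=O(r^{-2})$. Moreover, up to $O(r^{-2})$,
$$\Lambda(\xi)-E=-\gamma\Big(\frac{n-1}{2r}\pm\frac1{2r^{3/2}}\Big),
\qquad S_{ik}\Lambda_{ik}=\operatorname{div}(\gamma\theta)
=\frac{(n-1)\gamma}r.$$
Thus $\ee^{-\Phi}P\ee^\Phi=\mp\frac12\gamma r^{-3/2}+O(r^{-2})$,
uniformly in $y$. For large $r$ the two signs give a subsolution and a
supersolution, both comparable to the right side of (\ref{green}). The
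comparison principle proves (\ref{green}).

If $u$ is a positive solution, then Harnack's inequality and comparison
give $u(x)\ge c\,u(y)G(x,y)$ for $|x-y|\ge1$. Take $x=0$.
\end{proof}

Fix a nonzero function $\psi\ge0$ in $C_0^\infty(1,2)$. For
$a\in C(\Xi)$ and $R\ge1$ put
$$f_{R,a}(x)=R^{-(n+1)/2}\psi(|x|/R)\,a(\nabla h(x))\,\ee^{-h(x)}.$$

\begin{lemma}\label{L:onto}
There is a smooth function $c_0>0$ on $\Xi$ such that
$\hat f_{R,a}\to c_0a$ in $C^\infty(\Xi)$ as $R\to\infty$, for every
smooth $a$. For every $N>n$ there are $s$ and a bounded linear operator
$\mathcal E:C^s(\Xi)\to W_N$ with $\widehat{\mathcal Ea}=a$.
\end{lemma}

\begin{proof}
We show that for every $s$ there is $l$ such that
\begin{equation}\label{approx}
\|\hat f_{R,a}-c_0a\|_{C^s}\le C_sR^{-1/2}
\big(\|a\|_{C^{s+1}}+R^{-l/2}\|a\|_{C^l}\big).
\end{equation}
Write $\hat f_{R,a}(\xi)=\int\ee^{\vp_\xi}F_\xi\dd x$ with
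$F_\xi=f_{R,a}\ee^{\xi\cdot x}$, and expand $\ee^{\vp_\xi}$ in its
Fourier series.

By (\ref{gap}), the $x$-derivatives of order $j$ of
$\ee^{\xi\cdot x-h(x)}$ are $O(R^{-j/2})$ for $R\le|x|\le2R$. So the
$x$-derivatives of $F_\xi$ of order $l$ are bounded by
$C_lR^{-l/2}$ times the bracket in (\ref{approx}). Each derivative in
$\xi$ costs at most a factor $CR$. Integrating by parts $l$ times and
using (\ref{dio}), we bound the $C^s$ norm of
$\int\ee^{\ii\omega_m\cdot x}F_\xi\dd x$, $m\ne0$, by
$CR^{n+s-l/2}|m|^{\sigma l}$ times the same bracket. The Fourier
coefficients of $\ee^{\vp_\xi}$ decrease rapidly in $C^s(\Xi)$. Hence
for $l=2n+2s+1$ the sum over $m\ne0$ is bounded by the right side of
(\ref{approx}).

The term $m=0$ equals
$$\av{\ee^{\vp_\xi}}R^{(n-1)/2}\int_1^2\psi(t)t^{n-1}
\int_\Xi a(\eta)\,\ee^{-Rt(\eta-\xi)\cdot e(\eta)}K(\eta)\dd\eta\dd t,$$
where $e(\eta)$ is the outward normal and $K$ the Gauss curvature. The
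phase $(\eta-\xi)\cdot e(\eta)$ is comparable to $|\eta-\xi|^2$. The
region away from $\eta=\xi$ thus contributes exponentially little.
After a cutoff, substitute $\eta=\xi+\ve v$, $\ve=R^{-1/2}$, in local
coordinates. Then $R$ times the phase becomes a positive definite
quadratic form in $v$ with coefficients smooth in $(\xi,\ve v)$. The
derivative in $\ve$ of the new integrand has $C^s$ norm in $\xi$ at
most $C\|a\|_{C^{s+1}}\ee^{-c|v|^2}$. At $\ve=0$ we have a Gaussian
integral, which gives $c_0(\xi)a(\xi)$ with $c_0>0$. This proves
(\ref{approx}) and the first assertion.

Fix $s>4N$. Take standard smoothing operators $\Pi_\lambda$ on $\Xi$,
$\lambda\ge1$, with
$$\|\Pi_\lambda a\|_{C^k}\le C_k\lambda^{\max(k-s,0)}\|a\|_{C^s},\qquad
\|a-\Pi_\lambda a\|_{C^0}\le C\lambda^{-s}\|a\|_{C^s}.$$
Put $\lambda_j=2^j\lambda_0$, $a_0=\Pi_{\lambda_0}a$,
$a_j=(\Pi_{\lambda_j}-\Pi_{\lambda_{j-1}})a$ for $j\ge1$, and
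$$\mathcal Fa=\sum_{j\ge0}f_{R_j,a_j},\qquad R_j=\lambda_j^4.$$
For $j\ge1$ the $j$th term has norm at most
$C\lambda_j^{4N-s}\|a\|_{C^s}$ in $W_N$. So
$\mathcal F:C^s(\Xi)\to W_N$ is bounded. By (\ref{approx}),
$$\|\widehat{\mathcal Fa}-c_0a\|_{C^s}\le
C_s\sum_j\lambda_j^{-1}\|a\|_{C^s}
=2C_s\lambda_0^{-1}\|a\|_{C^s}.$$
For large $\lambda_0$ the operator $a\mapsto\widehat{\mathcal Fa}$ is
therefore invertible on $C^s(\Xi)$. Let $\mathcal E$ be its inverse
followed by $\mathcal F$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{L:kernel}
Let $f\in W_N$, $N>3n+2$, and $\hat f=0$. Then $w=P^{-1}f$ belongs to
$W_{N-2n-2}$.
\end{lemma}

\begin{proof}
By (\ref{green}), subadditivity of $h$ and local elliptic estimates,
\begin{equation}\label{apriori}
|w|+|\nabla w|\le C\ee^{-h}.
\end{equation}
In the coordinates $(t,x')$ attached to $\xi\in\Xi$, consider the
cylinder
$$Q(\xi,R)=\{R<t<2R,\ |x'|<\sqrt R\}.$$
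For $T\ge1$ let $M(T)$ be the supremum, over $\xi\in\Xi$ and $R\ge T$,
of the root mean square of $w\ee^h$ on $Q(\xi,R)$. It is finite and
nonincreasing. We will prove that
\begin{equation}\label{decay}
M(T)=O(T^{-K}),\qquad K=N-n-1.
\end{equation}
This suffices. The unit ball about a distant point $x$ lies in
$Q(\nabla h(x),2|x|/3)$, a cylinder of volume $O(|x|^{(n+1)/2})$. Local
elliptic estimates then give $|w(x)|\ee^{h(x)}\le C|x|^{(n+1)/4-K}$.

\emph{Step 1: rescaling.} Suppose that (\ref{decay}) fails. Choose
$T\in[1,j]$ at which $T^KM(T)$ is at least half of its supremum on
$[1,j]$, and let $j\to\infty$. We obtain a sequence $T\to\infty$ such
that $\delta=M(T)$ satisfies $T^K\delta\to\infty$ and
$M(T/8)\le C\delta$. Choose $R\ge T$ and $\xi$ for which the root mean
square of $w\ee^h$ on $Q(\xi,R)$ is at least $\delta/2$. Then
\begin{equation}\label{doubling}
R^K\delta\to\infty,\qquad M(R/8)\le C\delta.
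\end{equation}
We suppress the index $j$. Passing to a subsequence, we assume that the
points $\xi$ and the attached coordinate frames converge.

Let $z=w/(\delta u_{-\xi})$ and $\gamma=|\Lambda'(\xi)|$. We have
\begin{equation}\label{conj}
\rho_\xi L_{\pm\xi}=-c_\xi\,u_{\mp\xi}\circ P\circ u_{\pm\xi},
\qquad c_\xi\asymp1.
\end{equation}
Apply (\ref{div}) to $L_{-\xi}$, treating the whole drift as $b$. Its
constant drift is $\av{\rho_\xi B_{-\xi}}=-\gamma e$ by (\ref{grad}).
Hence
\begin{equation}\label{zeq}
\nabla\cdot(A\nabla z)-\gamma\,\partial_tz=g:=-c_\xi\delta^{-1}fu_\xi,
\end{equation}
where $A$ is uniformly bounded and has symmetric part $\rho_\xi I$.
Introduce the variables $\tau=t/R$, $y=x'/\sqrt R$, and write
$Z(\tau,y)=z(x)$ and $F(\tau,y)=\sqrt R\,A\nabla z(x)$.

\emph{Step 2: compactness.} In the slab $\frac12\le\tau\le3$,
inequality (\ref{gap}) gives $\ee^{\xi\cdot x-h}\le C\ee^{-c|y|}$.
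Consequently
$$|Z|\le C\delta^{-1}|w|\ee^h\ee^{-c|y|},\qquad|Rg|\le C\ee^{-c|y|}.$$
For $Y\ge1$, the part of the slab with $|y|\le Y$ consists of points
with $R/2\le|x|\le CYR$ whose directions are within $CY/\sqrt R$ of
$e$. It is covered by at most $CY^C$ cylinders $Q(\xi',R')$ with
$R/8\le R'\le CYR$. By (\ref{doubling}), the norm of
$\delta^{-1}w\ee^h$ in $L^2(\mathrm d\tau\,\mathrm dy)$ on this part is
at most $CY^C$. So the $L^2$ norms of $Z$ on unit boxes in the slab
decay exponentially in $y$, uniformly along the sequence.

Test (\ref{zeq}) with $\zeta^2z$, where $\zeta$ is a cutoff at unit
scale in $(\tau,y)$. Since
$|\nabla\zeta|^2+|\partial_t\zeta|\le C/R$, this Caccioppoli estimate
bounds the local $L^2$ norms of $F$ by those of $Z$ and $Rg$. Thus,
with a smaller $c$,
\begin{equation}\label{weighted}
\int_{3/4}^{5/2}\!\int_{\RR^{n-1}}(Z^2+|F|^2)\,\ee^{c|y|}\dd y\dd\tau
\le C.
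\end{equation}
In particular, $\nabla_yZ$ is bounded in $L^2$ on this slab. With
$F=F_0e+F'$, equation (\ref{zeq}) becomes
$$\partial_\tau(\gamma Z-R^{-1/2}F_0)=\operatorname{div}_yF'-Rg.$$
Let a superscript $\ve$ denote mollification in $y$ at scale $\ve$.
Then $Z-Z^\ve=O(\ve)$ in $L^2$. For fixed $\ve$, the functions
$\gamma Z^\ve-R^{-1/2}F_0^\ve$ are bounded in $H^1$, while
$R^{-1/2}F_0^\ve\to0$ in $L^2$. By Rellich's theorem and
(\ref{weighted}), a subsequence of $Z$ converges in $L^2$ to a function
$Z_\infty$ with $Z_\infty^2\ee^{c|y|}$ integrable. On $Q(\xi,R)$ we have
$|z|\asymp\delta^{-1}|w|\ee^h$ by (\ref{gap}). Therefore
\begin{equation}\label{nonzero}
Z_\infty\not\equiv0\quad\text{on }\{1<\tau<2\}.
\end{equation}

\emph{Step 3: the moments of $Z_\infty$ vanish.} Fix $\alpha$ and let
$p=R^{-|\alpha|/2}v_\alpha/u_\xi$. Then $L_\xi p=0$. The two operators
in (\ref{conj}) are formally adjoint, so
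$\nabla\cdot(A^T\nabla p)+\gamma\partial_tp=0$. Replace $\eta$ by
$\eta/\sqrt R$ in (\ref{ratio}). We find that in the slab
\begin{equation}\label{poly}
|p-p_\alpha|+|\nabla p|\le CR^{-1/2}(1+|y|)^{|\alpha|},\qquad
p_\alpha=\partial_\eta^\alpha
\ee^{\eta\cdot y-\tau\kappa_2(\eta)}\big|_{\eta=0},
\end{equation}
where $\kappa_2$ is the quadratic part of $\kappa$ at $0$. The
polynomial $p_\alpha$ equals $y^\alpha$ plus terms of lower degree in
$y$. Its coefficients converge along our sequence, and we keep the same
notation for the limit.

Let $\zeta(\tau)$ be smooth, equal to $1$ for $\tau\le1$ and to $0$ for
$\tau\ge2$. Green's formula gives
\begin{equation}\label{flux}
\int\zeta pg\dd x=\int\nabla\zeta\cdot
\big(\gamma zp\,e-pA\nabla z+zA^T\nabla p\big)\dd x.
\end{equation}
There are no terms at infinity: by (\ref{apriori}) and (\ref{gap}),
$z$ and $\nabla z$ decay exponentially in the half-space $t\le2R$,
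whereas $p$ and $\nabla p$ grow polynomially. By (\ref{weighted}) and
(\ref{poly}), the right side of (\ref{flux}) equals
$$R^{(n-1)/2}\Big(\gamma\iint\zeta'(\tau)Z_\infty p_\alpha
\dd y\dd\tau+o(1)\Big).$$

The left side is
$-c_\xi\delta^{-1}R^{-|\alpha|/2}\int\zeta fv_\alpha\dd x$. We claim
that
\begin{equation}\label{source}
\Big|\int\zeta fv_\alpha\dd x\Big|\le CR^{|\alpha|/2-K}.
\end{equation}
If $|\alpha|/2<N-n$, we may differentiate $\hat f=0$ to get
$\int fv_\alpha\dd x=0$. We can then replace $\zeta$ by $\zeta-1$,
which is supported in $|x|\ge R$, and (\ref{valpha}) gives the bound
$CR^{|\alpha|/2+n-N}$. If $|\alpha|/2\ge N-n$, then by (\ref{valpha})
the region $|x|\le4R$ contributes $O(R^{|\alpha|/2+n-N}\log R)$. On the
rest of the support of $\zeta$ we have $t\le|x|/2$, so that
$h-\xi\cdot x\ge c|x|$, and the contribution is exponentially small.
This proves (\ref{source}).

By (\ref{source}) and (\ref{doubling}), the left side of (\ref{flux})
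tends to zero. Hence $\iint\zeta'Z_\infty p_\alpha\dd y\dd\tau=0$ for
all $\zeta$ and $\alpha$. The linear span of the functions $\zeta'$
contains $C_0^\infty(1,2)$. So for almost every $\tau\in(1,2)$ the
function $Z_\infty(\tau,\cdot)$ is orthogonal to all polynomials. It is
integrable with an exponential weight, so its Fourier transform is real
analytic and vanishes identically. This contradicts (\ref{nonzero}).
\end{proof}

We now finish the proof of the theorem. Let $u$ be a solution that
satisfies (\ref{growth}) with an exponent $N_0\ge0$, and put
$N=N_0+3n+3$. If $f\in W_N$ and $\hat f=0$, then Lemma \ref{L:kernel}
gives $f=Pw$ with $w\in W_{N_0+n+1}$. By local elliptic estimates, the
gradients of $u$ and $w$ obey the same bounds as the functions
themselves. Integration by parts is therefore legitimate, and
$$\int uf\dd x=\int uPw\dd x=0.$$
Take $\mathcal E:C^s(\Xi)\to W_N$ from Lemma \ref{L:onto} and define a
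distribution on $\Xi$ by $\av{\mu,a}=\int u\,\mathcal Ea\dd x$. For
$f\in C_0^\infty(\RR^n)$, the function $f-\mathcal E\hat f$ lies in
$W_N$ and has zero transform. Hence
$$\int uf\dd x=\av{\mu,\hat f}
=\int f(x)\av{\mu(\xi),u_\xi(x)}\dd x,$$
which is (\ref{rep}).

Conversely, if (\ref{rep}) holds, then Lemma \ref{L:onto} gives the
inversion formula
$$\av{\mu,c_0a}=\lim_{R\to\infty}\int uf_{R,a}\dd x,
\qquad a\in C^\infty(\Xi).$$
So $u$ determines $\mu$. Together with (\ref{Ck}), this proves (1).

A nonnegative solution is either zero or positive, and it satisfies
(\ref{growth}) by Lemma \ref{L:green}. Since $f_{R,a}\ge0$ for $a\ge0$,
the inversion formula shows that its distribution is nonnegative, hence
a measure. This proves (2).

By (2), a solution $v$ with $0\le v\le Cu_\xi$ corresponds to a measure
between $0$ and $C\delta_\xi$, and so is a multiple of $u_\xi$. Thus
each $u_\xi$ is minimal. Let $y\to\infty$ and $\nabla h(y)\to\xi$. By
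Harnack's inequality, the functions $G(\cdot,y)/G(0,y)$ are locally
precompact. Any limit $v$ is a positive solution with $v(0)=1$. Since
$h(y)-h(y-x)\to\xi\cdot x$, estimate (\ref{green}) gives
$v\le C\ee^{\xi\cdot x}\le C'u_\xi$. Hence $v=u_\xi/u_\xi(0)$, which
completes the proof of (3). \qed

\begin{thebibliography}{99}

\bibitem{Ag1} S.~Agmon, \emph{On positive solutions of elliptic
equations with periodic coefficients in $\RR^n$, spectral results and
extensions to elliptic operators on Riemannian manifolds}, in:
Differential Equations (Birmingham, Ala., 1983), North-Holland, 1984,
7--17.

\bibitem{Ag2} S.~Agmon, \emph{Representation theorems for solutions of
the Helmholtz equation on $\RR^n$}, Amer. Math. Soc. Transl. Ser.~2
\textbf{189} (1999), 27--43.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Compactness methods in
the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40}
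(1987), 803--847.

\bibitem{BHN} H.~Berestycki, F.~Hamel and N.~Nadirashvili,
\emph{Elliptic eigenvalue problems with large drift and applications to
nonlinear propagation phenomena}, Comm. Math. Phys. \textbf{253}
(2005), 451--480.

\bibitem{Ev} L.~C.~Evans, \emph{The perturbed test function method for
viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect.~A
\textbf{111} (1989), 359--375.

\bibitem{FSW} J.~Fr\"ohlich, T.~Spencer and P.~Wittwer,
\emph{Localization for a class of one dimensional quasi-periodic
Schr\"odinger operators}, Comm. Math. Phys. \textbf{132} (1990), 5--25.

\bibitem{KPS} Yu.~Karpeshina, L.~Parnovski and R.~Shterenberg,
\emph{Bethe--Sommerfeld conjecture and absolutely continuous spectrum
of multi-dimensional quasi-periodic Schr\"odinger operators},
arXiv:2010.05881.

\bibitem{Ko1} S.~M.~Kozlov, \emph{Averaging differential operators with
almost periodic, rapidly oscillating coefficients}, Math. USSR-Sb.
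\textbf{35} (1979), 481--498.

\bibitem{Ko2} S.~M.~Kozlov, \emph{Ground states of quasiperiodic
operators}, Dokl. Akad. Nauk SSSR \textbf{271} (1983), 532--536.

\bibitem{Ku} P.~Kuchment, \emph{Integral representations of solutions
of periodic elliptic equations}, arXiv:math/0604139.

\bibitem{KP} P.~Kuchment and Y.~Pinchover, \emph{Integral
representations and Liouville theorems for solutions of periodic
elliptic equations}, J. Funct. Anal. \textbf{181} (2001), 402--446.

\bibitem{LP} V.~Ya.~Lin and Y.~Pinchover, \emph{Manifolds with group
actions and elliptic operators}, Mem. Amer. Math. Soc. \textbf{112}
(1994), no.~540.

\bibitem{Mo} J.~Moser, \emph{A stability theorem for minimal foliations
on a torus}, Ergodic Theory Dynam. Systems \textbf{8*} (1988),
251--281.

\bibitem{MT} M.~Murata and T.~Tsuchida, \emph{Asymptotics of Green
functions and Martin boundaries for elliptic operators with periodic
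coefficients}, J. Differential Equations \textbf{195} (2003), 82--118.

\end{thebibliography}
\end{document}
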